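\documentclass[preprint,12pt]{elsarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HDS}{\textnormal{\textsc{3uni-HDS}}}
\newcommand{\Dcc}{\mathcal{D}_{c_1,c_2}}

\begin{document}

\begin{frontmatter}
\title{A short proof of the dichotomy theorem for dense 3-uniform
hypergraph degree sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dichotomy theorem of Logsdon, Maheshwari,
Mikl\'os and Zhang. The theorem concerns sequences of $n$ integers that lie
between $c_1\binom{n-1}{2}$ and $c_2\binom{n-1}{2}$ and whose sum is a multiple
of $3$. If $c_1$ exceeds a critical value $c_1^*(c_2)$, then all long enough
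such sequences are degree sequences of $3$-uniform hypergraphs. If $c_1<c_1^*$,
then deciding realizability is NP-complete, and this holds already for the lower
bound $c_1^*\binom{n-1}{2}-n^{1+\varepsilon}$. We derive the first statement
from one greedy hypergraph and the AM--GM inequality, and the second from one
explicit gadget with vertex weights $1,0,-2$. The proof gives the formula
$c_1^*=\max\{\varphi^{-1}(c_2),\,1-\varphi(1-c_2)\}$, where
$\varphi(c)=3c^{2/3}-2c$, and shows that $n\ge 2+3/(c_1-c_1^*)$ is long enough.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A sequence of non-negative integers is \emph{graphic} if it lists the vertex
degrees of some simple graph, called a \emph{realization} of the sequence.
Graphicality can be tested in polynomial time, either by the algorithm of Havel
\cite{Havel} and Hakimi \cite{Hakimi} or by the inequalities of Erd\H{o}s and
Gallai \cite{EG}.

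The same question can be asked for $3$-uniform hypergraphs, whose edges are
triples of vertices. In 2018, Deza, Levin, Meesum and Onn \cite{DLMO18,DLMO19}
showed that this version is NP-complete. In 2023, Li and Mikl\'os \cite{LM}
found an interval of degrees of order $n^2$ in which divisibility of the degree
sum by $3$ is the only obstruction. In 2024, Logsdon, Maheshwari, Mikl\'os and
Zhang \cite{LMMZ} located the boundary between these two behaviors. For every
upper bound $c_2\binom{n-1}{2}$ on the degrees there is a critical lower bound
$c_1^*\binom{n-1}{2}$ that separates always graphic classes from NP-complete
ones. Mikl\'os, Ruszink\'o and Zavalnij \cite{MRZ} later proved an analogue for
sparse sequences.

This paper gives a simpler proof of the full dichotomy theorem of \cite{LMMZ}.
The only result on degree sequences that we use without proof is the
NP-completeness of the unrestricted problem, which is also the starting point
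of \cite{LMMZ}.

For the always graphic part, the original proof realizes extremal sequences
exactly. This takes three cases with residue corrections, a separate treatment
of one intermediate degree, and an appendix on the limits of the resulting
bounds. We do not realize any extremal sequence. We choose the right number of
triples greedily and show that their degree sequence \emph{majorizes} the given
one. By concavity, only two partial sums have to be compared, and the comparison
comes down to the AM--GM inequality. No limits are taken.

For the hardness part, we keep from \cite{LMMZ} the idea of embedding an
arbitrary instance between a class of large degree vertices and a class of small
degree vertices. Complementation lets one gadget do the work of the two used
there. We build this gadget from a regular graph, so its degrees can be read
off directly, and the weighting argument of Deza \emph{et al.}\ proves its
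rigidity in a few lines.

\section{Preliminaries}

Throughout, $n\ge3$, $[n]=\{1,\dots,n\}$ and $N=\binom{n-1}{2}$, so that
$nN=3\binom n3$. A \emph{hypergraph} $H$ on $[n]$ is a set of $3$-element subsets
of $[n]$, called \emph{edges}. The other triples are its \emph{non-edges}. We
write $d_H(v)$ for the number of edges containing $v$, and
$d_H(U)=\sum_{v\in U}d_H(v)$. A \emph{degree sequence} $D=(d_1,\dots,d_n)$ is any
sequence of non-negative integers. From now on, $D$ is \emph{graphic} if some
hypergraph $H$ satisfies $d_H(v)=d_v$ for all $v$.

The non-edges of $H$ form the \emph{complement} $\overline H$, whose degrees are
$N-d_H(v)$. Hence $D$ is graphic if and only if
$\overline D=(N-d_1,\dots,N-d_n)$ is. Since $3\mid nN$, complementation also
preserves divisibility of the sum by $3$.

\begin{definition}
$\HDS$ is the problem of deciding whether a given degree sequence is graphic.
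The class $\Dcc$ consists of the degree sequences, of any length $n$, whose
entries lie in $[c_1N,c_2N]$ and whose sum is divisible by $3$. The restriction
of $\HDS$ to inputs from $\Dcc$ is denoted by $\HDS_{c_1,c_2}$.
\end{definition}

\begin{theorem}[\cite{DLMO18,DLMO19}]\label{thm:deza}
$\HDS$ is NP-complete.
\end{theorem}

A \emph{hinge flip} replaces one vertex of an edge by another vertex. The next
lemma is a known consequence of this operation; see \cite{AT} for graphs and
\cite{LM,CM} for $3$-uniform versions. We include the proof.

\begin{lemma}[Majorization]\label{lem:major}
Let $D$ be a degree sequence with $d_1\ge\dots\ge d_n$. Suppose that a hypergraph
$H$ on $[n]$ satisfies $d_H([i])\ge d_1+\dots+d_i$ for all $i$, with equality for
$i=n$. Then $D$ is graphic.
\end{lemma}

\begin{proof}
Put $g_i=d_H([i])-(d_1+\dots+d_i)\ge0$, so that $g_0=g_n=0$. We use induction on
$\sum_i g_i$. If all $g_i$ vanish, then $H$ realizes $D$. Otherwise, let
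$g_u,\dots,g_{v-1}$ be a maximal run of positive terms. Since $g_{u-1}=g_v=0$,
\[
d_H(u)>d_u\ge d_v>d_H(v).
\]
Thus more edges contain $u$ without $v$ than contain $v$ without $u$. So there
is an edge $\{u,y,z\}$, not containing $v$, such that $\{v,y,z\}$ is a non-edge.
Exchanging these two triples lowers each of $g_u,\dots,g_{v-1}$ by one and
leaves the other $g_i$ unchanged.
\end{proof}

We can now state the theorem of Logsdon \emph{et al.} Section~\ref{sec:easy}
proves Part (I), and Section~\ref{sec:hard} proves Parts (II) and (III).

\begin{theorem}[\textbf{Dichotomy Theorem} \cite{LMMZ}]\label{thm:main}
Every $c_2\in(0,1)$ has a unique, polynomial-time computable critical value
$c_1^*\in(0,c_2)$ with the following properties.
\begin{enumerate}
\item[(I)] If $c_1>c_1^*$, then all sequences in $\Dcc$ of length at least $n_0$
are graphic, where $n_0$ is polynomial in $1/(c_1-c_1^*)$, and $\HDS_{c_1,c_2}$
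is solvable in linear time.
\item[(II)] If $c_1<c_1^*$, then $\HDS_{c_1,c_2}$ is NP-complete.
\item[(III)] For every $\varepsilon>0$, $\HDS$ is NP-complete on the sequences
with entries in $[c_1^*N-n^{1+\varepsilon},\,c_2N]$ and sum divisible by $3$.
\end{enumerate}
\end{theorem}

Two conventions are implicit in this statement, here as in \cite{LMMZ}. First,
the computation of $c_1^*$ and the reduction in (III) may read digits of $c_2$;
this is no restriction if $c_2$ is rational or polynomial-time computable. We
prove (I) and (II) for arbitrary reals without such access. Second, uniqueness
of a complexity threshold presumes $\mathrm{P}\ne\mathrm{NP}$. We also show,
unconditionally, that $c_1^*$ is the least value with property (I).

\section{Always graphic degree sequences above the critical value}
\label{sec:easy}

We first give a sufficient condition for graphicality at a fixed length $n$,
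and then verify it for the interval $[c_1N,c_2N]$. The greedy hypergraphs below
take the place of the critical hypergraphs of \cite{LMMZ}. They fill the edge
types in the same order, but their individual degrees are not prescribed.

\begin{definition}
A real interval $[\delta,\Delta]\subseteq[0,N]$ is \emph{safe} if, for
$k=0,1,\dots,n$,
\begin{equation}\label{eq:safe}
k\Delta-2(n-k)\delta\le3\binom k3
\quad\text{and}\quad
k(N-\delta)-2(n-k)(N-\Delta)\le3\binom k3 .
\end{equation}
For $L\subseteq[n]$, a hypergraph is \emph{$L$-greedy} if
$|e\cap L|\ge|f\cap L|$ for every edge $e$ and every non-edge $f$.
\end{definition}

Passing from $[\delta,\Delta]$ to $[N-\Delta,N-\delta]$ exchanges the two
inequalities in \eqref{eq:safe}, so it preserves safety.

\begin{lemma}\label{lem:greedy}
Let $[\delta,\Delta]$ be safe, let $[n]=L\sqcup S$, and let $H$ be $L$-greedy.
Then $d_H(L)\ge|L|\Delta$ or $d_H(S)\le|S|\delta$.
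\end{lemma}

\begin{proof}
Suppose first that every edge has at least two vertices in $L$. If $d_H(S)=0$,
we are done. Otherwise some edge has exactly two vertices in $L$, so all triples
inside $L$ are edges. Each of these contributes $3$ to $d_H(L)-2d_H(S)$, and every
other edge contributes $0$. Therefore
\[
d_H(L)-2d_H(S)=3\binom{|L|}{3}\ge|L|\Delta-2|S|\delta,
\]
so the two claimed inequalities cannot both fail.

If instead some edge has at most one vertex in $L$, then every non-edge has at
least two vertices in $S$. Apply the first case to the $S$-greedy hypergraph
$\overline H$ and the interval $[N-\Delta,N-\delta]$. It gives
$d_{\overline H}(S)\ge|S|(N-\delta)$ or $d_{\overline H}(L)\le|L|(N-\Delta)$,
which is the claim.
\end{proof}

In the next proof we compare partial sums only at the corners of a piecewise
linear bound. A similar economy is familiar for the Erd\H{o}s--Gallai
inequalities \cite{TV}.

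\begin{lemma}\label{lem:safe}
If $[\delta,\Delta]$ is safe, then every degree sequence of length $n$ with
entries in $[\delta,\Delta]$ and sum divisible by $3$ is graphic.
\end{lemma}

\begin{proof}
Let the entries be $d_1\ge\dots\ge d_n$, with sum $\sigma$. For $0\le i\le n$,
\[
d_1+\dots+d_i\le T(i):=\min\{\,i\Delta,\ \sigma-(n-i)\delta\,\}.
\]
Since $n\delta\le\sigma\le n\Delta$, the first term attains the minimum at $i=0$
and the second at $i=n$. Hence $T(0)=0$, $T(n)=\sigma$, and there is an integer
$0\le k<n$ such that $T$ is linear on $[0,k]$ and on $[k+1,n]$.

Give each triple $e$ the score $|e\cap[k]|+|e\cap[k+1]|$. Let $H$ consist of the
$\sigma/3\le\binom n3$ triples of highest score, with ties broken arbitrarily.
The two summands are the floor and the ceiling of half the score, so $H$ is both
$[k]$-greedy and $[k+1]$-greedy. As $d_H([n])=\sigma$, Lemma~\ref{lem:greedy}
gives $d_H([i])\ge T(i)$ for $i=k$ and for $i=k+1$.

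Now relabel the vertices of $H$ in order of non-increasing degree. This lowers
no value $d_H([i])$, and it makes $i\mapsto d_H([i])$ concave. This concave
function is at least $T$ at $0$, $k$, $k+1$ and $n$, and hence at every $i$.
Lemma~\ref{lem:major} completes the proof.
\end{proof}

To find safe intervals, consider the function
\[
\varphi(c)=3c^{2/3}-2c .
\]
It is a concave increasing bijection of $[0,1]$, and $\varphi(c)>c$ on $(0,1)$.
For $\alpha,c\in[0,1]$, the AM--GM inequality $\alpha^3+c+c\ge3\alpha c^{2/3}$
can be written as
\begin{equation}\label{eq:amgm}
\alpha^3\ge\alpha\varphi(c)-2(1-\alpha)c ,
\end{equation}
with equality at $\alpha=c^{1/3}$. Li and Mikl\'os \cite{LM} used a numerical
inequality of this shape, together with complementation, for tripartite
hypergraphs.

\begin{definition}[Critical value]\label{def:crit}
For $0<c_2<1$, let
\[
c_1^*=c_1^*(c_2)=\max\{\varphi^{-1}(c_2),\ 1-\varphi(1-c_2)\}.
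\]
\end{definition}

Both terms lie in $(0,c_2)$ and are smooth functions of $c_2$. They are obtained
by solving the monotone cubic equations $3x^2-2x^3=c_2$ and $x^3=1-c_2$ on
$[0,1]$, so bisection computes $c_1^*$ in time polynomial in the number of digits
required. By definition,
\begin{equation}\label{eq:crit}
c_2\le\varphi(c_1^*)
\quad\text{and}\quad
1-c_1^*\le\varphi(1-c_2),
\quad\text{with equality in at least one.}
\end{equation}

\begin{theorem}[Part (I) of the Dichotomy Theorem]\label{thm:easy}
Let $c_1^*<c_1\le c_2$. Every sequence in $\Dcc$ of length
$n\ge n_0:=2+3/(c_1-c_1^*)$ is graphic, and $\HDS_{c_1,c_2}$ is solvable in
linear time.
\end{theorem}

\begin{proof}
Put $\eta=c_1-c_1^*$, so that $\eta\ge3/(n-2)$. For $0\le k\le n$ and
$\alpha=k/n$,
\[
p:=\frac{\binom k3}{\binom n3}
=\alpha\Bigl(\alpha-\frac{1-\alpha}{n-1}\Bigr)
       \Bigl(\alpha-\frac{2(1-\alpha)}{n-2}\Bigr)
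\ge\alpha^3-\frac{3\alpha^2(1-\alpha)}{n-2}
\ge\alpha^3-\eta\alpha(1-\alpha).
\]
Apply \eqref{eq:amgm} once with $c=c_1^*$ and once with $c=1-c_2$. By
\eqref{eq:crit}, we obtain
\begin{align*}
p&\ge\alpha c_2-2(1-\alpha)c_1^*-\eta\alpha(1-\alpha)
  \ge\alpha c_2-2(1-\alpha)c_1,\\
p&\ge\alpha(1-c_1^*)-2(1-\alpha)(1-c_2)-\eta\alpha(1-\alpha)
  \ge\alpha(1-c_1)-2(1-\alpha)(1-c_2).
\end{align*}
Multiplied by $nN=3\binom n3$, these are the inequalities \eqref{eq:safe} for
$[c_1N,c_2N]$. So this interval is safe, and Lemma~\ref{lem:safe} applies.

The algorithm answers ``Yes'' if $n\ge n_0$, and looks up the finitely many
shorter inputs in a table.
\end{proof}

The following two remarks are not needed for the proof.

\begin{remark}
In \cite{LMMZ}, the critical value is defined as the maximum over
$\alpha\in(0,1)$ of a piecewise function, which equals the largest of
\[
0,\qquad \frac{\alpha(c_2-\alpha^2)}{2(1-\alpha)},\qquad
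\frac{2\alpha(c_2-\alpha^2)}{1-\alpha}-3\alpha^2 .
\]
A number $c_1\in(0,1)$ is at least the second expression exactly when
$\alpha^3\ge\alpha c_2-2(1-\alpha)c_1$. By \eqref{eq:amgm} and its equality case,
this holds for all $\alpha$ if and only if $c_2\le\varphi(c_1)$. The third
expression gives the same inequality with $(1-\alpha,1-c_2,1-c_1)$ in place of
$(\alpha,c_1,c_2)$, and hence the condition $1-c_1\le\varphi(1-c_2)$. So the two
definitions agree.
\end{remark}

\begin{remark}
Logsdon \emph{et al.}\ observed numerically that the interval $(c_1^*,c_2)$ is
widest when it is symmetric about $\frac12$. This can now be proved. The pairs
with $c_2\le\varphi(c_1)$ and $1-c_1\le\varphi(1-c_2)$ form a convex set, and the
reflection $(c_1,c_2)\mapsto(1-c_2,1-c_1)$ preserves both this set and $c_2-c_1$.
Averaging a widest pair with its mirror image gives a symmetric widest pair
$(x^3,1-x^3)$. It satisfies $1-x^3=\varphi(x^3)$, that is, $x^3-3x^2+1=0$, which
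gives $x^3\approx0.278066$.
\end{remark}

\section{NP-completeness below the critical value}\label{sec:hard}

We now embed an arbitrary instance of $\HDS$ into a dense one. The gadget has
the edge types of the first of the two constructions in \cite{LMMZ}, which also
appear in \cite{MRZ}. The method of forcing edges by vertex weights is that of
Deza \emph{et al.}\ \cite{DLMO18,DLMO19}; see also Liu \cite{Liu}.

\begin{theorem}[Part (III) of the Dichotomy Theorem]\label{thm:hard}
For all $0<c_2<1$ and $\varepsilon>0$, $\HDS$ is NP-complete on the sequences
with entries in $[c_1^*N-n^{1+\varepsilon},\,c_2N]$ and sum divisible by $3$.
\end{theorem}

\begin{corollary}[Part (II) of the Dichotomy Theorem]\label{cor:hard}
If $c_1<c_1^*(c_2)$, then $\HDS_{c_1,c_2}$ is NP-complete.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
A realization is a certificate of polynomial size, so the problem is in NP. By
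Theorem~\ref{thm:deza}, it suffices to reduce $\HDS$ to it. Let $D_0$ be an
instance of length $m$. We may assume that its entries are at most $m^2$ and
that its sum is divisible by $3$, since otherwise it is not graphic and can be
replaced by $(3,0,0)$. By appending zeros, we may also assume that $m$ exceeds
any given constant.

\medskip
\textbf{The embedding.}
Take a partition $[n]=L\sqcup M\sqcup S$ with $|M|=m$. Let $P$ be the set of all
triples inside $L\cup M$ that meet $L$. Let $Q$ be any set of triples that each
have two vertices in $L$ and one in $S$. Form $D$ from the degree sequence of
$P\cup Q$ by adding $D_0$ to the entries indexed by $M$. The sum of $D$ is
divisible by $3$. We claim that $D$ is graphic if and only if $D_0$ is.

A realization of $D_0$ on $M$, together with $P\cup Q$, realizes $D$. Conversely,
let $H$ realize $D$. Give the vertices of $L$, $M$ and $S$ the weights $w=1$, $0$
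and $-2$, respectively, and let $w(e)=\sum_{v\in e}w(v)$. The triples of positive
weight are exactly those of $P$. A triple of weight zero either lies inside $M$
or has two vertices in $L$ and one in $S$. Since $D_0$ was added on vertices of
weight zero,
\[
\sum_{e\in H}w(e)=\sum_{v\in[n]}w(v)d_v=\sum_{e\in P\cup Q}w(e)=\sum_{e\in P}w(e).
\]
Hence $H$ contains all of $P$ and no triple of negative weight. Every edge of
$H\setminus P$ that meets $M$ therefore lies inside $M$, and these edges
realize $D_0$.

\medskip
\textbf{The parameters.}
If $c_2=\varphi(c_1^*)$, put $(a,b)=(c_1^*,c_2)$ and $\tau=-1$. Otherwise put
$(a,b)=(1-c_2,1-c_1^*)$ and $\tau=+1$. By \eqref{eq:crit}, $b=\varphi(a)$ in both
cases. Thus, with $x=a^{1/3}\in(0,1)$,
\begin{equation}\label{eq:order}
a=x^3<x^2<3x^2-2x^3=b .
\end{equation}
Fix an integer $q\ge\max\{3,2/\varepsilon\}$ and let $n=m^q$. Then
$m^2n\le n^{1+\varepsilon}$ and $m^2n=o(N)$. Using $O(\log n)$ digits of $x$,
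choose an integer $k$ and an even integer $r$ with
\[
k=xn+O(1),\qquad r=x^2n+\tau m^2+O(1).
\]
For large $m$ we have $0<r<k<n-m$. Let $|L|=k$, and let $G$ be the $r$-regular
graph on $L$ obtained by arranging $L$ in a cycle and joining each vertex to the
$r/2$ nearest vertices on either side. Take
\[
Q=\bigl\{\{u,v,z\}:\ uv\in E(G),\ z\in S\bigr\}.
\]

\medskip
\textbf{The degrees.}
Since $N=n^2/2+O(n)$, the entries of $D$ are
\begin{align*}
\text{on } L:&\quad \binom{k+m-1}{2}+r(n-k-m)=bN+\tau(1-x)\,m^2n+O(mn),\\
\text{on } M:&\quad \binom k2+k(m-1)+O(m^2)=x^2N+O(mn),\\
\text{on } S:&\quad \frac{kr}{2}=aN+\tau\,\frac x2\,m^2n+O(n).
\end{align*}
For large $m$, the entries on $L$ and $S$ thus differ from $bN$ and $aN$,
respectively, by amounts of sign $\tau$ and of absolute value at most $m^2n$. By
\eqref{eq:order}, the entries on $S$ are the smallest and those on $L$ are the
largest.

If $\tau=-1$, all entries of $D$ lie in $[aN-m^2n,\,bN]$, and we output $D$. If
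$\tau=+1$, they lie in $[aN,\,bN+m^2n]$, and we output $\overline D$. In both
cases the output has entries in $[c_1^*N-n^{1+\varepsilon},\,c_2N]$ and sum
divisible by $3$. It is computed in polynomial time, and it is graphic if and
only if $D_0$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
By continuity, there is a rational $c_2'\in(0,c_2]$ with $c_1^*(c_2')>c_1$. Run
the above reduction for $c_2'$ and $\varepsilon=\frac12$, with $m$ so large that
$c_1^*(c_2')N-n^{3/2}\ge c_1N$. Its outputs lie in $\Dcc$.
\end{proof}

It remains to prove uniqueness. If two different values had properties (I) and
(II), then for any $c_1$ strictly between them, $\HDS_{c_1,c_2}$ would be both
NP-complete and solvable in linear time, so $\mathrm P=\mathrm{NP}$. Moreover,
for every $c_1<c_1^*$, the reduction turns the sequences $(3,0,\dots,0)$ into
arbitrarily long non-graphic members of $\Dcc$. So, with no complexity
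assumption, no value below $c_1^*$ has property (I). This completes the proof of
Theorem~\ref{thm:main}.

\end{document}
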